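\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^{n-1}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}
\title{Optimal transport maps in the presence of obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subset of a Riemannian manifold, with the distance $d$ given by the length of curves in $X$. We solve Monge's problem for every convex increasing function of $d$, every absolutely continuous source and every target, provided the boundary of $X$ is piecewise $C^2$, see Assumption \ref{A}. This extends the existence part of the Brenier--McCann theorem to all complete Riemannian manifolds with boundary and to polyhedral domains, where geodesics branch. In dimension two, or when the cost is $d$ itself, the boundary can be arbitrary. In all these cases optimal maps are dense among optimal plans.

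We also show that for strictly convex costs in $\R^3$ some hypothesis on the boundary is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Given two probability measures $\mu,\nu$ on a space $X$ and a cost $c$, Monge's problem asks for a map attaining
\begin{equation}\label{E:monge}
\inf_{T_\sharp\mu=\nu}\int c(x,T(x))\,\mu(dx).
\end{equation}
The usual approach is to minimize first over all couplings of $\mu$ and $\nu$, following Kantorovich, and then to find an optimal coupling concentrated on a graph. For the squared distance and an absolutely continuous $\mu$, this was carried out by Brenier \cite{Br} in Euclidean space and by McCann \cite{Mc} on manifolds without boundary. The distance cost on manifolds was treated by Feldman and McCann \cite{FM}. Gigli \cite{Gi}, Cavalletti and Huesmann \cite{CH} and Kell \cite{Ke} extended the theory to large classes of metric measure spaces, always under a non-branching hypothesis. When geodesics branch, optimal maps may fail to exist even under a curvature-dimension condition \cite{Ma}.

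Branching occurs as soon as the mass has to go around an obstacle. Shortest paths merge when they reach the obstacle, run along it and separate again. Outside a disc in the plane, for instance, there are points $y_1\ne y_2$ with $d(\cdot,y_1)=d(\cdot,y_2)$ on an open set. If $\mu$ lives on that set and $\nu$ on $\{y_1,y_2\}$, every coupling is optimal. So the Kantorovich potential does not determine the destination of a point, and one can only hope that \emph{some} optimal coupling is a map. This was proved by Cardaliaguet and Jimenez \cite{CJ} for the squared distance around a convex obstacle in the plane, and by Cavalletti \cite{Ca1} for the distance cost around a smooth compact convex obstacle in $\R^n$. For strictly convex costs we know of no existence result in dimension $n\geq3$, nor of one for general non-convex obstacles.
\medskip

Here we prove existence for all costs $h\circ d$ with $h$ convex and increasing, on every complete Riemannian manifold with boundary and, more generally, around piecewise $C^2$ obstacles of any shape. For $n=2$, and for the distance cost in any dimension, the obstacle can be arbitrary. An example shows that it cannot be arbitrary in the remaining case. We do not know whether a Lipschitz boundary suffices there, and our result does not cover general non-smooth convex obstacles in that case.
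\medskip

The method comes from \cite{CH}. There, a $c$-cyclically monotone set is approximated by transports with finitely many targets, in order to show that the evolution of a set $A$ along it keeps more than half of the volume of $A$. Two such sets cannot be disjoint in a small neighborhood of $A$, and this contradicts non-branching. In our setting the overlap is not a contradiction: \emph{it provides two different sources that can exchange their targets at no cost}. We produce overlaps both in the interior and on the boundary. A Baire category argument then shows that a generic optimal coupling does not split mass.

Several other ingredients have known origins. Discrete targets were also used in \cite{CDP}. The reduction to one level set of the potential follows an observation of \cite{Ca2}. Lemma \ref{L:tangential} is a version along the boundary of Mather's Lipschitz estimate \cite{Mat}, and the planar argument is a variant of Moore's theorem on triods \cite{Mo}. The use of points of continuity is modelled on the theory of differential inclusions \cite{Ki}.

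Section \ref{S:notation} fixes the setting and states the two results, Theorem \ref{T:main} and Theorem \ref{T:example}. The example is built in Section \ref{S:example}. Sections \ref{S:evolution} and \ref{S:existence} contain the proof of Theorem \ref{T:main}.

\section{Notation and main result}\label{S:notation}

Throughout the paper:
\begin{itemize}
\item[-] $M$ is a smooth Riemannian manifold without boundary, of dimension $n\ge2$, and $X\subset M$ is closed, with interior $X^\circ$ and boundary $\partial X$;
\item[-] $d(x,y)$ is the infimum of the lengths of the curves in $X$ from $x$ to $y$, and we assume that $d$ is finite, continuous and complete;
\item[-] $m$ is the Riemannian volume restricted to $X^\circ$;
\item[-] $h:[0,\infty)\to[0,\infty)$ is convex and strictly increasing, and $c=h\circ d$.
\end{itemize}
The space $(X,d)$ is then proper and geodesic. By a \emph{geodesic} we mean a shortest curve of $(X,d)$ with unit speed. A curve is \emph{free} if it solves the geodesic equation of $M$. A geodesic is free as long as it stays in $X^\circ$.

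Let $\mu,\nu$ be probability measures on $X$ that admit a coupling of finite cost. The set $\Opt(\mu,\nu)$ of optimal couplings is non-empty, convex and weakly compact. The support of each of its elements is $c$-cyclically monotone, that is,
\[
\sum_{i=1}^N c(x_i,y_i)\le\sum_{i=1}^N c(x_{i+1},y_i),\qquad x_{N+1}=x_1,
\]
for all points $(x_i,y_i)$ in it. See \cite[Chapters 4 and 5]{Vi}.

Our notion of piecewise $C^2$ boundary is the following.

\begin{assumption}\label{A}
The set $\partial X$ is a countable union of sets $\Sigma$, each of which has one of the following two forms in a smooth chart $U\simeq(-1,1)^n$ of $M$.
\begin{itemize}
\item[-] A \emph{face}: $X\cap U=\{z_n\ge f(z')\}$ and $\Sigma=\{z_n=f(z')\}$, where $f:(-1,1)^{n-1}\to(-1,1)$ is of class $C^2$.
\item[-] An \emph{edge}: $X\cap U=(-1,1)^k\times W$ and $\Sigma=(-1,1)^k\times\{0\}$, where $0\le k\le n-2$ and $W$ is any set containing $0$.
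\end{itemize}
\end{assumption}

No convexity is required. The assumption holds for domains with $C^2$ boundary, for manifolds with corners, and for locally finite unions of $n$-dimensional convex polytopes in $\R^n$.

\begin{theorem}\label{T:main}
Suppose that at least one of the following holds:
\begin{itemize}
\item[$i)$] $X$ satisfies Assumption \ref{A};
\item[$ii)$] $n=2$;
\item[$iii)$] $h(r)=r$.
\end{itemize}
Let $\mu\ll m$ and $\nu$ be probability measures on $X$ that admit a coupling of finite cost. Then the couplings induced by a map form a dense $G_\delta$ subset of $\Opt(\mu,\nu)$. In particular, the infimum in \eqref{E:monge} is attained.
\end{theorem}

The conclusion can fail if none of the three conditions holds.

\begin{theorem}\label{T:example}
There are a compact set $X\subset\R^3$, with $d$ finite and continuous, and probability measures $\mu\ll m$ and $\nu$ on $X$ with the following property. For every strictly convex increasing $h$, the optimal coupling is unique and is not induced by a map.
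\end{theorem}

\section{On Assumption \ref{A}}\label{S:example}

To prove Theorem \ref{T:example} we let a set of geodesics of positive measure enter separate wires, each of which later forks. Small horizontal plates are added to make the distance continuous.

\begin{proof}[Proof of Theorem \ref{T:example}]
{\it Step 1. The set $X$.}
Let $I\subset[0,1/2]$ be a Cantor set of positive measure, obtained by removing middle intervals. Its $2^k$ intervals of generation $k$ have length at most $2^{-k}$. Put $\theta=32^{-k}$ on the gaps created at stage $k$, $\theta=0$ on $I$, and $g(s)=\int_0^s\theta$. Then $g$ is Lipschitz and strictly increasing, $0\le g(s)\le s$, and $g(I)$ has upper box dimension at most $1/5$.

Let $K=I\times I$ and $G(a)=(g(a_1),g(a_2))$. Since $G(K)\times G(K)$ has dimension less than $1$, there is a unit vector $v\in\R^2$ that is not parallel to any non-zero element of $G(K)-G(K)$.

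Put $\beta(s)=\sqrt{1-(s-g(s))^2}$ and $\lambda(z)=\min\{z,1-z\}$. For $a\in[0,1/2]^2$ define
\[
w^\pm(a,z)=
\begin{cases}
\big(a_1+z(g(a_1)-a_1),\ a_2+\lambda(z)\beta(a_1),\ z\big), & 0\le z\le1,\\
\big(g(a_1)+\lambda(z-1)\beta(a_2),\ a_2+(z-1)(g(a_2)-a_2),\ z\big), & 1\le z\le2,\\
\big(G(a)\pm(z-2)v,\ z\big), & 2\le z\le3.
\end{cases}
\]
Both maps are Lipschitz and injective. Each curve $w^\pm(a,\cdot)$ is polygonal, with horizontal speed $1$. For $a\in K$ we call it a \emph{wire} with label $a$. By the choice of $v$, the sets $w^+(K,z)$ and $w^-(K,z)$ are disjoint for $z>2$. Hence wires with different labels are disjoint.

Let $K_k\supset K$ be the union of the squares of generation $k$. Put $t_k=2^{-\lfloor k/2\rfloor}$ and $H_k=t_k\mathbb Z\cap[0,3]$, and define
\[
P=(K\times[0,3])\cup\bigcup_{k\ge1}(K_k\times H_k),\qquad B=[0,1/2]^2\times[-1,0],
\]
\[
X=B\cup w^+(P)\cup w^-(P).
\]
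The sets $P$ and $X$ are compact, and $d$ is finite. A set $Q\times\{z\}$, with $Q$ a square of generation $k$ and $z\in H_k$, is called a \emph{plate}, and so are its images under $w^\pm$.

{\it Step 2. The distance is continuous.}
We show that $w^\pm:P\to(X,d)$ is continuous. Let $(a^j,z^j)\to(a,z)$ in $P$. Along a subsequence contained in one plate, the images converge for $d$ because $w^\pm$ is Lipschitz.

Suppose instead that each plate contains finitely many terms. Moving inside plates by a length that tends to $0$, we may assume $a^j\in K$, and then $a\in K$. For fixed $k$ and large $j$, the points $a^j$ and $a$ lie in the same square of generation $k$. We follow one wire to the nearest height in $H_k$, cross the plate and return along the other wire. This path has length at most $Ct_k+o(1)$, and $k$ is arbitrary.

Thus $(X,d)$ is compact. As $d$ dominates the Euclidean distance, the two induce the same topology.

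{\it Step 3. A calibration.}
Put $u(x)=x_3$ for $x_3\le0$ and $u(x)=\sqrt2\,x_3$ for $x_3\ge0$. We claim that $u$ is $1$-Lipschitz for $d$. Let $\sigma$ be a Lipschitz curve in $X$. It is enough to prove $|(u\circ\sigma)'|\le|\dot\sigma|$ at each time $t$ at which $\sigma$ is differentiable, $\dot\sigma_3(t)\neq0$, and $z=\sigma_3(t)$ is positive and irrational.

Let $J_k$ be the component of $[0,3]\setminus H_k$ that contains $z$. At heights in $J_k$, the set $X$ is covered by the tubes $w^\pm(Q\times \overline{J_k})$, with $Q$ of generation $k$. For large $k$, distinct tubes are disjoint. So $\sigma$ crosses the heights $J_k$ inside a single tube, during a time interval around $t$. This tube has height $t_k$ and width $O(2^{-k})=o(t_k)$. Letting $k\to\infty$, we find that $\dot\sigma(t)$ is tangent to the wire through $\sigma(t)$. Hence $|\dot\sigma(t)|=\sqrt2\,|\dot\sigma_3(t)|$, which proves the claim.

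Now let $x=(a,z)\in K\times[-1,0]$, and let $y\in X$ satisfy $y_3>0$ and $u(y)-u(x)=d(x,y)$. Along a geodesic from $x$ to $y$, the function $u$ grows at unit rate. So the geodesic is vertical in $B$, and its height is strictly increasing. Above $B$ it lies on the wires at all irrational heights, hence at all heights. The label is a continuous function with values in the totally disconnected set $K$, so it is constant. Therefore $y$ lies on a wire with label $a$.

{\it Step 4. The measures.}
Let $\mu$ be the normalized Lebesgue measure on $K\times[-1/2,0]$, and let $L=3\sqrt2$. For $x=(a,z)$ in this set, let $T^\pm(x)$ be the point of $w^\pm(a,\cdot)$ at which $u=z+L$. Its height exceeds $2$, so the maps $T^\pm$ are injective and have disjoint images. Put $\nu=\frac12(T^+_\sharp\mu+T^-_\sharp\mu)$.

By Step 3 and Jensen's inequality, every coupling $\pi$ satisfies
\[
\int h(d(x,y))\,d\pi\ge\int h(u(y)-u(x))\,d\pi\ge h(L).
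\]
Equality holds exactly when $d(x,y)=u(y)-u(x)=L$ almost everywhere, that is, when $y\in\{T^+(x),T^-(x)\}$. The only such coupling is $\frac12((id,T^+)_\sharp\mu+(id,T^-)_\sharp\mu)$.
\end{proof}

\section{Evolution estimates}\label{S:evolution}

In this section we fix a compact set $A\subset X^\circ$ with $m(A)>0$, and continuous maps $T_1,T_2:A\to X$. We assume that $T_1(x)\ne T_2(x)$ for all $x$, and that the union of the two graphs is $c$-cyclically monotone. We put $\ell_i(x)=d(x,T_i(x))$.

An \emph{exchange} is a pair $(x,x')$ of \emph{distinct} points of $A$ such that
\begin{equation}\label{E:exchange}
c(x,T_2(x'))+c(x',T_1(x))\le c(x,T_1(x))+c(x',T_2(x')).
\end{equation}
Our goal is to find one. For this purpose we may swap $T_1$ and $T_2$, and we may replace $A$ by any compact subset of positive measure.

Let $Y=T_1(A)\cup T_2(A)$. Rockafellar's construction \cite[Theorem 5.10]{Vi} gives a locally Lipschitz function $\f:X\to\R$ and a continuous function $\psi:Y\to\R$ such that $\f(x)+\psi(y)\le c(x,y)$, with equality on both graphs. Let $\Gamma\subset X\times Y$ be the set where equality holds. By Rademacher's theorem we may assume that $\f$ is differentiable at every point of $A$.

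\begin{lemma}\label{L:direction}
Let $(x,y)\in\Gamma$ with $x\in A$ and $y\ne x$. Then $\nabla\f(x)\neq0$, and every geodesic from $x$ to $y$ has initial velocity
\[
e(x):=-\nabla\f(x)/|\nabla\f(x)|.
\]
\end{lemma}

\begin{proof}
Let $v$ be the initial velocity of such a geodesic, and let $z\ne x$ be a point on it close to $x$. Then
\[
\f(w)\le h\big(d(w,z)+d(z,y)\big)-\psi(y),
\]
with equality at $w=x$. The function $d(\cdot,z)$ is smooth near $x$, with gradient $-v$ at $x$. Differentiating in the directions orthogonal to $v$ shows that $\nabla\f(x)$ is parallel to $v$. Differentiating in the direction $v$ gives $\langle\nabla\f(x),v\rangle\le-h'_-(d(x,y))<0$.
\end{proof}

The first overlap takes place in the interior. The proof follows \cite[Proposition 4.3]{CH}. Since $h$ need not be strictly convex, we separate the evolutions by a generic choice of weights.

\begin{proposition}\label{P:interior}
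Suppose $\ell_2>0$ on $A$, and let $\delta>0$. Then there are $x,x'\in A$ with $0<d(x,x')\le\delta$ such that $x'$ lies on a geodesic from $x$ to $T_2(x)$.
\end{proposition}

\begin{proof}
After shrinking $A$, we may assume that $e$ is continuous, that $\ell_2>r$ and that $A\subset B_{r/4}(o)$. Here $B_{4r}(o)\subset X^\circ$ is a small strongly convex ball of $M$. For $x\in A$ put
\[
z(x)=\exp_x(re(x)),\qquad L_x=d(\cdot,z(x))+\ell_2(x)-r,\qquad \Phi_x=h\circ L_x-\psi(T_2(x)).
\]
Then $L_x\ge d(\cdot,T_2(x))$. Hence $\Phi_x\ge\f$, and $\Phi_x(x)=\f(x)$. Choose $0<L_-\le L_+$ with $L_-\le L_x(w)\le L_+$ for all $x,w\in A$, and consider the compact set
\[
A_t=\{\exp_w(se(w)):\ w\in A,\ tL_-\le s\le tL_+\}.
\]
We claim that, for small $t>0$,
\begin{equation}\label{E:evolution}
m(A_t)\ge(1-Ct)\,m(A).
\end{equation}

{\it Step 1. Finitely many targets.}
Let $\{x_i\}$ be dense in $A$. Fix $N$ and numbers $\ve_1,\dots,\ve_N\in[0,1/N]$, and cover $A$ by the compact sets
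\[
E_i=\{w\in A:\ \Phi_{x_i}(w)+\ve_i\le\Phi_{x_j}(w)+\ve_j\ \text{ for all }j\le N\}.
\]
Move each $w\in E_i$ towards $z(x_i)$ by the length $tL_{x_i}(w)$. Call the resulting point $w_t$ and the resulting set $E_{i,t}$. Since $d(w,z(x_i))\in[r/2,3r/2]$, polar coordinates centered at $z(x_i)$ give
\[
m(E_{i,t})\ge(1-Ct)\,m(E_i),
\]
with $C$ independent of $i$ and $N$.

Put $\Phi_i^t=(1-t)\,h(L_{x_i}/(1-t))-\psi(T_2(x_i))+\ve_i$. Let $w\in E_i$ and $L=L_{x_i}(w)$. Then $L_{x_i}(w_t)=(1-t)L$ and $L_{x_j}(w)\le tL+L_{x_j}(w_t)$. By the convexity of $h$,
\[
\Phi_i^t(w_t)+t\,h(L)=\Phi_{x_i}(w)+\ve_i\le\Phi_{x_j}(w)+\ve_j\le \Phi^t_j(w_t)+t\,h(L).
\]
Hence $E_{i,t}\cap E_{j,t}\subset\{\Phi_i^t=\Phi_j^t\}$. For $i\ne j$, this set is $m$-negligible for all but countably many values of $\ve_i-\ve_j$. For a suitable choice of the $\ve_i$, the set $A_t^N=\bigcup_iE_{i,t}$ therefore satisfies $m(A_t^N)\ge(1-Ct)\,m(A)$.

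{\it Step 2. The limit.}
Let $N\to\infty$ along a subsequence, and suppose that $w^N\in E_{i_N}$, $w^N\to w$ and $x_{i_N}\to x$. By density,
\[
\Phi_x(w)=\min_{x'\in A}\Phi_{x'}(w)=\f(w).
\]
It follows that $(w,T_2(x))\in\Gamma$ and that $L_x(w)=d(w,T_2(x))$. So $z(x)$ lies on a geodesic from $w$ to $T_2(x)$. By Lemma \ref{L:direction}, the evolved points converge to $\exp_w(tL_x(w)e(w))\in A_t$. Thus every neighborhood of $A_t$ contains $A_t^N$ for large $N$, and \eqref{E:evolution} follows.

{\it Step 3. The overlap.}
Both $A$ and $A_t$ lie in the closed $tL_+$-neighborhood of $A$, whose measure tends to $m(A)$ as $t\to0$. By \eqref{E:evolution}, they intersect for small $t$. If also $tL_+\le\min\{\delta,r\}$, any point of $A\cap A_t$ can be taken as $x'$.
\end{proof}

This will suffice when the two targets lie at different distances, or when the cost is linear. \emph{For the rest of the section we assume that $\ell_1=\ell_2=:\ell$ on $A$.} Then $\ell>0$, because $T_1\neq T_2$.

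\begin{lemma}\label{L:level}
There is a compact set $S\subset A$ with $0<\Hh(S)<\infty$ such that, for $u=d(S,\cdot)$, the following hold.
\begin{itemize}
\item[$i)$] Every geodesic $\gamma$ from $x\in S$ to $T_1(x)$ or to $T_2(x)$ satisfies $u(\gamma(s))=s$.
\item[$ii)$] Let $x\ne x'$ be points of $S$. If a geodesic from $x$ to $T_1(x)$ meets a geodesic from $x'$ to $T_2(x')$, then $(x,x')$ is an exchange.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\nabla\f\neq0$ on $A$, the coarea formula gives a number $a$ such that $S=A\cap\{\f=a\}$ has positive and finite measure. For $x,x'\in S$,
\[
h(d(x',T_i(x)))\ge a+\psi(T_i(x))=h(\ell(x)).
\]
Hence $u(T_i(x))=\ell(x)$, which gives $i)$.

By $i)$, the two geodesics in $ii)$ meet at the same value of the parameter. Swapping their final parts gives $d(x,T_2(x'))\le\ell(x')$ and $d(x',T_1(x))\le\ell(x)$.
\end{proof}

We keep $S$ and $u$ fixed. A \emph{ray} is a unit speed curve $\gamma$ in $X$ with $u(\gamma(s))=s$. The gradient of $u$ need not be Lipschitz near an obstacle, but its tangential part is Lipschitz along faces and edges.

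\begin{lemma}\label{L:tangential}
Let $\Sigma$ be a face or an edge, let $\Sigma'\subset\Sigma$ be compact and let $\ve>0$. Let $Z$ be the set of points $p\in\Sigma'$ that lie on a ray defined on $[u(p)-\ve,u(p)+\ve]$. Then $u|_\Sigma$ is differentiable at the points of $Z$, and there is $\tilde u\in C^{1,1}_{loc}(\Sigma)$ such that
\[
\tilde u=u\quad\text{and}\quad V:=\nabla^\Sigma\tilde u=\nabla^\Sigma(u|_\Sigma)\qquad\text{on }Z.
\]
Moreover, if a ray reaches $p\in Z$ along a free arc, then $V(p)$ is the orthogonal projection of its final velocity onto $T_p\Sigma$.
\end{lemma}

\begin{proof}
We work in the chart of Assumption \ref{A}. We identify $\Sigma$ with $(-1,1)^k$, where $k=n-1$ for a face. We reduce $\ve$ so that the rays in question stay in a compact part of the chart. For small $w\in\R^k$ put
\[
\Theta_w(z)=(w,0)\ \text{ for an edge},\qquad \Theta_w(z)=\big(w,\nabla f(z')\cdot w+C_0|w|^2\big)\ \text{ for a face}.
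\]
If $C_0$ is large enough, then $z+\chi\Theta_w(z)\in X$ for all $\chi\in[0,1]$ and all $z\in X$ in that compact part.

Let $\gamma$ be a ray through $p\in Z$ as in the statement. On $[u(p)-\ve,u(p)]$ consider the curve $\gamma+\chi\,\Theta_w(\gamma)$, where $\chi$ grows linearly from $0$ to $1$. In the Lipschitz norm, the perturbation is linear in $w$ up to an error $O(|w|^2)$. So the integral of the squared speed of the new curve is $\ve+2\xi\cdot w+O(|w|^2)$, for some bounded covector $\xi$. Its length is therefore at most $\ve+\xi\cdot w+C|w|^2$.

The new curve ends at $d$-distance $O(|w|^2)$ from the point of $\Sigma$ with coordinate $p+w$. Since $u$ is $1$-Lipschitz,
\begin{equation}\label{E:upper}
u(p+w)\le u(p)+\xi\cdot w+C|w|^2.
\end{equation}
The same construction on $[u(p),u(p)+\ve]$ gives $u(p+w)\ge u(p)+\xi'\cdot w-C|w|^2$. Hence $\xi=\xi'=:\xi(p)$, and
\[
|u(p+w)-u(p)-\xi(p)\cdot w|\le C|w|^2,
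\]
with $C$ uniform on $Z$.

Let $p,p'\in Z$ be close. Compare the expansions centered at $p$ and at $p'$, at the points $p$ and $p+w$ with $|w|=|p-p'|$. This gives $|\xi(p)-\xi(p')|\le C|p-p'|$. Whitney's extension theorem \cite[Chapter VI]{St} now provides $\tilde u$.

Finally, apply the proof of \eqref{E:upper} to a short free arc ending at $p$. By the first variation formula, the linear term is the scalar product of its final velocity with the tangent vector $w$. This proves the last assertion.
\end{proof}

The second overlap takes place on the boundary. We use the fact that geodesics are of class $C^1$ near the points of a face \cite{AA}.

\begin{proposition}\label{P:boundary}
If $X$ satisfies Assumption \ref{A}, there is an exchange.
\end{proposition}

\begin{proof}
Assume that there is none.

{\it Step 1. The first point of bending.}
Choose geodesics $\gamma^i_x$ from $x\in S$ to $T_i(x)$, in a Borel way. By Lemma \ref{L:direction}, $\gamma_x^1$ and $\gamma_x^2$ have the same initial velocity. Let $b(x)$ be the largest number such that both are free on $[0,b(x)]$. They coincide on this interval, so $0<b(x)<\ell(x)$. By maximality, the point $p(x)=\gamma^i_x(b(x))$ lies in $\partial X$. The maps $b$ and $p$ are Borel, and $p$ is injective by Lemma \ref{L:level}. If $v(x)$ is the velocity with which the two curves arrive at $p(x)$, then
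\begin{equation}\label{E:back}
x=\exp_{p(x)}\big(-u(p(x))\,v(x)\big).
\end{equation}

By countable subadditivity, there are a face or an edge $\Sigma$, a number $\ve>0$ and a Borel set $S'\subset S$ with $\Hh(S')>0$ such that $E=p(S')$ is relatively compact in $\Sigma$ and $2\ve\le b\le\ell-2\ve$ on $S'$. The set $E$ is Borel. We apply Lemma \ref{L:tangential} with this $\ve$ and with a compact neighborhood $\Sigma'$ of $\overline E$ in $\Sigma$. Then $E\subset Z$, and the tangential part of $v(x)$ is $V(p(x))$.

{\it Step 2. $\Sigma$ is not an edge.}
Suppose that it is an edge, of dimension $k\le n-2$. By \eqref{E:back}, the points $x\in S'$ with $|V(p(x))|=1$ lie in a locally Lipschitz image of a subset of $\Sigma$. They form an $\Hh$-negligible set.

The remaining points of $S'$ are values of the map
\[
(p,\omega)\mapsto\exp_p\Big(-\tilde u(p)\big(V(p)+\sqrt{1-|V(p)|^2}\;\omega\big)\Big).
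\]
This map is locally Lipschitz on an open subset of the unit normal bundle of $\Sigma$ contained in $\{|V|<1\}$. The bundle has dimension $n-1$, and its fibers have dimension $n-k-1\geq1$. Since $x\mapsto p(x)$ is injective, the pairs $(p,\omega)$ that come from $S'$ form a Borel set that meets each fiber at most once. By Fubini's theorem this set is negligible. So $\Hh(S')=0$, a contradiction.

{\it Step 3. Almost every contact is non-degenerate.}
Thus $\Sigma$ is a face. The curves $\gamma^i_x$ are $C^1$ near $b(x)$ and stay in $X$, so $v(x)$ is tangent to $\Sigma$. Hence $v(x)=V(p(x))$ and $|V|=1$ on $E$. The map
\[
F(p)=\exp_p(-\tilde u(p)V(p))
\]
is locally Lipschitz near $E$, and $F(p(x))=x$.

Let $\rho=z_n-f(z')$. Before time $b(x)$ the curves are free and satisfy $\rho\ge0$. Therefore $\Hess\rho(V,V)\ge0$ on $E$. Let $E_0\subset E$ be the set where equality holds, that is, where the second fundamental form of $\Sigma$ vanishes on $V$. We show that $\Hh(F(E_0))=0$.

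Almost every $p\in E_0$ is a density point of $E$ at which $V$ is differentiable and the Hessian of $\tilde u$ is symmetric. At such a point,
\[
\nabla^\Sigma_VV=\tfrac12\nabla^\Sigma|V|^2=0.
\]
The normal part of $\nabla_VV$ also vanishes, since $p\in E_0$. Let $p_\tau$ be a $C^1$ curve in $\Sigma$ with $p_0=p$ and $\dot p_0=V(p)$. Then the curve $(p_\tau,V(p_\tau))$ in $TM$ is tangent at $\tau=0$ to the geodesic flow of $M$. Moreover $\tilde u(p_\tau)=\tilde u(p)+\tau+o(\tau)$. It follows that $F(p_\tau)=F(p)+o(\tau)$. So the Jacobian of $F$ vanishes almost everywhere on $E_0$, and the area formula gives $\Hh(F(E_0))=0$.

We may therefore assume that $\Hess\rho(V,V)>0$ on $E$.

{\it Step 4. One of the two geodesics runs along the face.}
Let $x\in S'$ and $b=b(x)$, and let $\gamma$ be $\gamma^1_x$ or $\gamma^2_x$. Since $\gamma$ is $C^1$, we have $\Hess\rho(\dot\gamma,\dot\gamma)>0$ on some interval $[b,b+\tau_1]$. There, $\rho\circ\gamma$ is strictly convex on every subinterval on which it is positive. So if $\gamma(b+\tau)\in\Sigma$ for some $\tau\in(0,\tau_1]$, then $\gamma([b,b+\tau])\subset\Sigma$. If there is no such $\tau$, then $\gamma$ is free on $[0,b+\tau_1]$. By the maximality of $b$, the second alternative cannot hold for both curves.

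We shrink $S'$, keeping $\Hh(S')>0$, and swap the indices if necessary. We then find $\tau_0>0$ such that
\[
\gamma^1_x(b(x)+\tau)\in Z\qquad\text{for all }x\in S',\ \tau\in[0,\tau_0].
\]
On these arcs $u$ grows at unit rate, while $|V|\le1$ on $Z$. Hence $\dot\gamma_x^1=V(\gamma_x^1)$. If $\Psi_\tau$ is the local flow of the locally Lipschitz field $V$ on $\Sigma$, this means that
\[
\gamma^1_x(b(x)+\tau)=\Psi_\tau(p(x)).
\]

{\it Step 5. The overlap.}
Since $S'=F(E)$ has positive measure, $E$ contains a compact set $E'$ of positive measure. Write $|\cdot|$ for the Lebesgue measure in the coordinates of $\Sigma$. By Gronwall's lemma, $\Psi_\tau^{-1}$ is $e^{C\tau}$-Lipschitz on $\Psi_\tau(E')$ for small $\tau$. Hence
\[
|\Psi_\tau(E')|\ge e^{-C(n-1)\tau}|E'|.
\]
Both $E'$ and $\Psi_\tau(E')$ lie in the $C\tau$-neighborhood of $E'$, whose measure tends to $|E'|$. So they intersect for small $\tau>0$.

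We obtain $x,x'\in S'$ with
\[
\gamma^1_x(b(x)+\tau)=p(x')=\gamma^2_{x'}(b(x')).
\]
Evaluating $u$ gives $b(x')=b(x)+\tau$, so $x\ne x'$. By Lemma \ref{L:level}, $(x,x')$ is an exchange. This contradiction ends the proof.
\end{proof}

On a surface the overlap is forced by topology alone.

\begin{proposition}\label{P:surface}
If $n=2$, there is an exchange.
\end{proposition}

\begin{proof}
Assume that there is none. For $x\in S$ take geodesics from $x$ to $T_1(x)$ and to $T_2(x)$, and let $q(x)$ be their last common point. By Lemma \ref{L:direction}, $q(x)\ne x$. We may assume that the two geodesics coincide up to $q(x)$.

This gives three arcs that start at $q(x)$ and are otherwise disjoint: the common part $\sigma^0_x$, and the two branches $\sigma^1_x$ and $\sigma_x^2$. The arc $\sigma^0_x$ belongs to both geodesics, so Lemma \ref{L:level} yields
\begin{equation}\label{E:disjoint}
\sigma^i_x\cap\sigma^{i'}_{x'}=\emptyset\qquad\text{whenever }i\ne i'\text{ and }x\ne x'.
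\end{equation}

Shorten the arcs so that they lie in a coordinate disc $U$. Choose pairwise disjoint closed discs $O_0,O_1,O_2\subset U$ such that $O_i$ contains the far end of $\sigma^i_x$ and misses the other two arcs. All these discs can be taken from a countable family. Since $S$ is uncountable, three distinct points $x_1,x_2,x_3$ lead to the same choice.

Put $q_j=q(x_j)$. By \eqref{E:disjoint}, the $q_j$ are distinct, and the sets
\[
W_i=O_i\cup\bigcup_{j=1}^3\big(\sigma^i_{x_j}\setminus\{q_j\}\big),\qquad i=0,1,2,
\]
are pairwise disjoint and contain none of the $q_j$. Each $W_i$ is path connected. Join $q_1$ to $q_2$ by an arc through $W_i$. Then join $q_3$ to the interior of that arc by a second arc through $W_i$, stopped at the first contact. Doing this for $i=0,1,2$ embeds the complete bipartite graph $K_{3,3}$ in the disc $U$, which is impossible.
\end{proof}

\section{Existence of optimal maps}\label{S:existence}

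We first collect the results of Section \ref{S:evolution}.

\begin{lemma}\label{L:exchange}
Suppose that one of the three conditions of Theorem \ref{T:main} holds. Then all $A,T_1,T_2$ as at the beginning of Section \ref{S:evolution} admit an exchange.
\end{lemma}

\begin{proof}
Let $x,x'$ be given by Proposition \ref{P:interior}, and put $s=d(x,x')$. Then
\[
d(x',T_2(x))=\ell_2(x)-s,\qquad d(x,T_1(x'))\le\ell_1(x')+s.
\]
So $(x',x)$ is an exchange as soon as
\begin{equation}\label{E:convex}
h(\ell_1(x')+s)+h(\ell_2(x)-s)\le h(\ell_1(x'))+h(\ell_2(x)).
\end{equation}

Suppose that $h(r)=r$. Since $T_1\ne T_2$, we may assume that $\ell_2>0$, and \eqref{E:convex} always holds.

Suppose that $\ell_1\ne\ell_2$ on a set of positive measure. We may then assume that $\max_A\ell_1+\delta\le\min_A\ell_2$ for some $\delta>0$. As $s\le\delta$, inequality \eqref{E:convex} follows from the convexity of $h$.

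In the remaining case we may assume that $\ell_1=\ell_2$ on $A$, and Proposition \ref{P:boundary} or Proposition \ref{P:surface} applies.
\end{proof}

A single exchange does not modify a coupling, since it carries no mass. To pass from points to measures we use Kellerer's duality theorem \cite{Kel}: if $\alpha_1,\alpha_2$ are finite measures of equal mass on a Polish space $\Omega$ and $R\subset\Omega\times\Omega$ is Borel, then
\begin{equation}\label{E:kellerer}
\sup_{Q}Q(R)=\inf\big\{\alpha_1(N_1)+\alpha_2(N_2):\ R\subset(N_1\times\Omega)\cup(\Omega\times N_2)\big\}.
\end{equation}
Here $Q$ ranges over the couplings of $\alpha_1$ and $\alpha_2$, and $N_1,N_2$ are Borel.

Fix $\mu$ and $\nu$ as in Theorem \ref{T:main}. For $\pi\in\Opt(\mu,\nu)$, let $\{\pi_x\}$ be its disintegration with respect to $\mu$. For a continuous function $f:X\to[0,1]$ put
\[
f^\pi(x)=\int f\,d\pi_x.
\]
Choose a countable family $\mathcal F$ of such functions with the following property: for any two distinct points, some $f\in\mathcal F$ equals $0$ near the first and $1$ near the second.

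\begin{proposition}\label{P:oscillation}
Under the hypotheses of Theorem \ref{T:main}, suppose that $\pi\in\Opt(\mu,\nu)$ is not induced by a map. Then there are $f\in\mathcal F$ and $\pi^\ve\in\Opt(\mu,\nu)$ such that $\pi^\ve\to\pi$ weakly as $\ve\to0$, while
\[
\inf_{\ve}\|f^{\pi^\ve}-f^\pi\|_{L^1(\mu)}>0.
\]
\end{proposition}

\begin{proof}
{\it Step 1. Two branches.}
There are $f\in\mathcal F$, $\theta>0$ and a Borel set $D\subset X^\circ$ with $\mu(D)>0$ such that the sets $B_1=\{f=0\}$ and $B_2=\{f=1\}$ satisfy $\pi_x(B_i)\ge\theta$ for all $x\in D$. On $\Omega=X\times X$ define
\[
\alpha_i=\theta\int_D\delta_x\otimes\pi_x(\,\cdot\,|B_i)\,\mu(dx),\qquad i=1,2.
\]
Both measures have mass $\kappa=\theta\mu(D)$, and $\alpha_1+\alpha_2\le\pi$.

For $\ve>0$, let $R$ be the set of pairs $((x,y),(x',y'))$ such that
\[
0<d(x,x')\le\ve,\qquad c(x,y')+c(x',y)\le c(x,y)+c(x',y').
\]

{\it Step 2. Exchanges carry mass.}
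Suppose that $R\subset(N_1\times\Omega)\cup(\Omega\times N_2)$ and $\alpha_1(N_1)+\alpha_2(N_2)<\kappa$. Then there is a set of points $x\in D$, of positive $\mu$-measure, for which both sets
\[
\{y\in B_i:\ (x,y)\in\supp(\pi)\setminus N_i\},\qquad i=1,2,
\]
are non-empty. By the selection theorem of von Neumann and by Lusin's theorem, there are continuous selections $T_1,T_2$ of these sets on a compact set $A\subset D$ with $\mu(A)>0$ and diameter at most $\ve$. Since $\mu\ll m$, we have $m(A)>0$. Lemma \ref{L:exchange} then gives an element of $R$ whose first component is not in $N_1$ and whose second is not in $N_2$. This is a contradiction.

By \eqref{E:kellerer}, some coupling $Q$ of $\alpha_1$ and $\alpha_2$ satisfies $Q(R)>\kappa/2$.

{\it Step 3. Performing the exchanges.}
Since $x\ne x'$ on $R$, there is a finite Borel partition of $X$ that separates $x$ from $x'$ on a part of $R$ of $Q$-measure greater than $\kappa/2$. Keep each cell independently with probability $1/2$. By averaging, there is a union $H$ of cells such that the restriction $Q'$ of $Q$ to $R\cap\{x\in H,\ x'\notin H\}$ has mass at least $\kappa/8$. Put
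\[
\pi^\ve=\pi+\int\big(\delta_{(x,y')}+\delta_{(x',y)}-\delta_{(x,y)}-\delta_{(x',y')}\big)\,dQ'.
\]
This measure is non-negative because $\alpha_1+\alpha_2\le\pi$. It has the same marginals as $\pi$, and its cost is not larger. So it is optimal.

Since $d(x,x')\le\ve$ on $R$, testing with bounded Lipschitz functions shows that $\pi^\ve\to\pi$. On the other hand,
\[
\int_H\big(f^{\pi^\ve}-f^\pi\big)\,d\mu=\int\big(f(y')-f(y)\big)\,dQ'\ge\kappa/8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f\in\mathcal F$. The map $\pi\mapsto f^\pi$ is continuous from $\Opt(\mu,\nu)$ to $L^2(\mu)$ with its weak topology, because the first marginal is fixed and $0\le f^\pi\le1$. Hence
\[
\mathcal V_f(\pi)=\int f^2\,d\nu-\|f^\pi\|_{L^2(\mu)}^2=\int\mathrm{Var}_{\pi_x}(f)\,\mu(dx)
\]
is non-negative and upper semicontinuous. A coupling is induced by a map if and only if $\mathcal V_f(\pi)=0$ for all $f\in\mathcal F$. Such couplings therefore form a $G_\delta$ set.

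A semicontinuous real function on a compact metrizable space is continuous at the points of a residual set. By Baire's theorem, there is a dense set of $\pi\in\Opt(\mu,\nu)$ at which all the functions $\mathcal V_f$ are continuous.

Let $\pi$ be such a point, and let $\pi^\ve\to\pi$ in $\Opt(\mu,\nu)$. Then $f^{\pi^\ve}\to f^\pi$ weakly in $L^2(\mu)$, and the norms converge. So the convergence is strong, for every $f\in\mathcal F$. By Proposition \ref{P:oscillation}, $\pi$ is induced by a map.
\end{proof}

\begin{corollary}
Let $X$ be a complete connected Riemannian manifold with boundary, of dimension $n\ge2$, and let $1\le p<\infty$. Let $\mu$ and $\nu$ be probability measures with finite $p$-th moments, with $\mu$ absolutely continuous. Then there is an optimal map from $\mu$ to $\nu$ for the cost $d^p$. Either the optimal coupling is unique, or there are uncountably many optimal maps.
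\end{corollary}

\begin{proof}
Attach an outer collar to $X$ and extend the metric to it. Then Assumption \ref{A} holds, with faces only, and Theorem \ref{T:main} applies. If the convex set $\Opt(\mu,\nu)$ has more than one element, it has no isolated points. Its dense $G_\delta$ subsets are then uncountable.
\end{proof}

\end{document}
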